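\documentclass[reqno,a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{{\rm vol}^2}
\newcommand{\Bg}{B^{\rm geod}}
\newcommand{\Bh}{B^{\rm harm}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\remarkend}{\hfill$\blacksquare$}

\title{Harmonic and Geodesic Balls on Surfaces:\\ a Proof by One Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Gustafsson and Roos that small
harmonic and geodesic balls on a surface coincide if and only if the
Gaussian curvature is constant. At a point where the gradient of the
curvature does not vanish we write down a quartic polynomial, in normal
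coordinates, which is subharmonic but violates the mean-value inequality
on every small geodesic ball centred there. No Green's function or
Dirichlet problem is needed, and the radius is never varied.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A harmonic ball is the region which a point mass fills out when it is
spread, by partial balayage, to density one. It is a quadrature domain in
the sense of M.~Sakai \cite{Sakai}: the mean value over it of a subharmonic
function is at least the value at the centre. Such sets also arise in
Hele-Shaw flow \cite{Hedenmalm-Shimorin} and in mean-value theorems based on
the obstacle problem \cite{Caffarelli, BBL}. For the name, see
\cite{Shahgholian-Sjodin}.

In the Euclidean plane harmonic balls are ordinary disks. B.~Gustafsson and
J.~Roos \cite[Theorem~10.2]{GR} proved that, on a surface, small harmonic
balls are geodesic balls precisely when the Gaussian curvature $\kappa$ is
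constant. The substantial part is that coincidence of the balls forces
$\kappa$ to be constant, and we know of three routes to this conclusion.

The proof in \cite{GR} differentiates both the mean-value identity and the
Green's function of the ball with respect to the radius. It deduces that
the Green's function is radial, and then that the metric is. An older, and
shorter, route goes through T.J.~Willmore's characterization of harmonic
manifolds by the mean-value property \cite{Willmore} and the curvature
conditions of E.T.~Copson and H.S.~Ruse \cite{Copson-Ruse}; see
\cite[Chapter~6]{Besse} and \cite{Kreyssig}. There one solves the Dirichlet
problem with arbitrary data on a geodesic circle, and differentiates the
mean-value identity at the boundary to find that the circle has constant
geodesic curvature. The Jacobi equation then shows that $\kappa$ is radial.
The third route is to expand means over small spheres in powers of the
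radius, and to insert harmonic functions with prescribed derivatives at the
centre. See A.~Friedman \cite{Friedman} and A.~Gray, T.J.~Willmore
\cite{Gray-Willmore}.

All three routes depend on a supply of exact solutions of Laplace's equation
for the curved metric. The purpose of this note is to show that none are
needed. A harmonic ball satisfies an \emph{inequality} for all subharmonic
functions, and subharmonicity can be read off from a leading Taylor term.
If $\nabla\kappa(a)\ne0$, take normal coordinates $x,y$ at $a$ with the
$x$-axis along $\nabla\kappa(a)$, and set $r^2=x^2+y^2$ and
\[
\varphi=8x+\tfrac23\,\kappa(a)\,r^2x+\tfrac14\,|\nabla\kappa(a)|\,r^4 .
\]
A few lines of calculus show that $\varphi$ is subharmonic near $a$ and has
negative integral over every small geodesic ball centred at $a$. Since
$\varphi(a)=0$, none of these is a harmonic ball with centre $a$. This is
the whole argument, and it rules out each ball separately.

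The paper is organized as follows. Section~\ref{sec:balls} contains the
definitions and the statement of the theorem. The two properties of
$\varphi$ are verified in Section~\ref{sec:polynomial}, and the proof is
completed in Section~\ref{sec:proof}. No result from \cite{GR} is used.

In spirit the proof is closest to \cite{Gray-Willmore}. The obstruction
which $\varphi$ detects is the term involving the gradient of the scalar
curvature in the fourth order coefficient of the expansion there. What is
added here is that an explicit subharmonic polynomial replaces both that
expansion and the existence theory for harmonic functions.
Lemma~\ref{lem:potential} is standard in the theory of quadrature domains,
and the radial potential in Section~\ref{sec:proof} is the familiar one from
the Euclidean case (cf.\ \cite{Sakai, Caffarelli}).

\subsection{Notations and conventions}

\begin{itemize}
\item $M$: a smooth connected Riemannian manifold of dimension two, without
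boundary. It need not be compact or complete.
\item $\kappa$, $\vol$: the Gaussian curvature and the area measure.
\item $\Delta$: the Laplacian of $M$, with the sign which gives
$\partial_x^2+\partial_y^2$ in the plane. Functions are identified with
distributions by means of $\vol$.
\item $\delta_a$, $\chi_B$: the unit point mass at $a$ and the
characteristic function of $B$.
\item Radii of balls centred at $a$ are always smaller than the injectivity
radius at $a$.
\item $\Oh(r^k)$, in polar coordinates $(r,\theta)$: $r^k$ times a function
which is smooth in $(r,\theta)$ up to $r=0$. Such remainders may be
differentiated.
\end{itemize}

\section{Harmonic and geodesic balls}\label{sec:balls}

Given $a\in M$ and $t>0$, call $u\in L^1_{\rm loc}(M)$ \emph{admissible} if
\[
u\geq0,\qquad \Delta u\leq 1-t\delta_a .
\]
The partial balayage of $t\delta_a$ to $\vol$ is the measure
$\Delta u+t\delta_a$, where $u$ is the smallest admissible function. This is
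\cite[Definition~5.2]{GR}, written for the function $u=v-\psi$ of that
paper. We use the same wording when $M$ is not compact.

\begin{definition}\label{def:balls}
The \emph{geodesic ball} $\Bg(a,R)$ consists of the points at distance less
than $R$ from $a$. The \emph{harmonic ball} $\Bh(a,t)$ is the saturated open
set $B$ for which the smallest admissible function satisfies
\begin{equation}\label{potential}
\Delta u=\chi_B-t\delta_a .
\end{equation}
\end{definition}

Here \emph{saturated} means that $B$ contains every open set $U$ with
$\vol(U\setminus B)=0$. A geodesic ball is saturated, being the interior of
its closure.

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The Gaussian curvature $\kappa$ of $M$ is constant.
\item[(ii)] For every $a\in M$, the small geodesic balls and the small
harmonic balls with centre $a$ form the same family.
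\item[(iii)] For every $a\in M$ there are arbitrarily small $R>0$ for which
$\Bg(a,R)$ is a harmonic ball with centre $a$.
\end{itemize}
When they hold, $\Bg(a,R)=\Bh(a,t)$ for
\begin{equation}\label{area}
t=
\begin{cases}
\dfrac{4\pi}{\kappa}\sin^2\dfrac{\sqrt{\kappa}\,R}{2} &\text{if }\kappa>0,\\[.3cm]
\pi R^2 &\text{if }\kappa=0,\\[.1cm]
-\dfrac{4\pi}{\kappa}\sinh^2\dfrac{\sqrt{-\kappa}\,R}{2} &\text{if }\kappa<0.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
The theorem in \cite{GR} is the equivalence of $(i)$ and $(ii)$, together
with the formula for $t$. In the arXiv version that formula is printed with
$4\kappa$ in place of $\kappa$, so that it reads
$t=\frac{\pi}{\kappa}\sin^2(\sqrt\kappa R)$ for $\kappa>0$. This is a slip.
By (\ref{quadrature}) below, with $\varphi=\pm1$, the number $t$ must be the
area of the ball, and that area is (\ref{area}). For example, a hemisphere
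of the unit sphere has $t=2\pi$.
\remarkend
\end{remark}

The next lemma only unwinds Definition~\ref{def:balls}. It uses Weyl's lemma
and the minimum principle for superharmonic functions.

\begin{lemma}\label{lem:potential}
Let $B=\Bg(a,R)$.
\begin{itemize}
\item[(a)] If $B=\Bh(a,t)$, then
\begin{equation}\label{quadrature}
\int_B\varphi\,\vol\geq t\,\varphi(a)
\end{equation}
for every $\varphi$ which is smooth near $\overline B$ and satisfies
$\Delta\varphi\geq0$ in $B$.
\item[(b)] If (\ref{potential}) has a solution $u\geq0$ which is continuous
in $M\setminus\{a\}$ and vanishes outside $B$, then $B=\Bh(a,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Outside $\overline B$ the smallest admissible function $u$ is
harmonic, hence continuous. If it were positive somewhere there, we could
subtract a small bump function and keep both $u\geq0$ and $\Delta u\leq1$,
contradicting minimality. So $u=0$ outside $\overline B$. Testing
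(\ref{potential}) with $\varphi$, cut off away from $\overline B$, gives
\[
\int_B\varphi\,\vol-t\,\varphi(a)=\int_B u\,\Delta\varphi\,\vol\geq0 .
\]

$(b)$ Clearly $u$ is admissible. If $w$ is admissible too, then $w-u$ is
superharmonic in $B$. Since $w\geq0$ and $u\to0$ at $\partial B$, the
minimum principle gives $w\geq u$ in $B$. Outside $B$ we have $w\geq0=u$.
Thus $u$ is the smallest admissible function.
\end{proof}

\section{A subharmonic polynomial}\label{sec:polynomial}

In geodesic polar coordinates $(r,\theta)$ centred at $a$ the metric is
$dr^2+\rho^2\,d\theta^2$, where $\rho(r,\theta)$ solves the Jacobi equation
\begin{equation}\label{jacobi}
\rho_{rr}+\kappa\rho=0,\qquad \rho(0,\theta)=0,\quad \rho_r(0,\theta)=1
\end{equation}
(see \cite[Section~4-6]{doCarmo}). In particular $\rho$ is smooth up to
$r=0$. We have $\vol=\rho\,dr\,d\theta$ and
\begin{equation}\label{laplacian}
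\Delta f=f_{rr}+\frac{\rho_r}{\rho}\,f_r+\frac1{\rho^2}\,f_{\theta\theta}
-\frac{\rho_\theta}{\rho^3}\,f_\theta .
\end{equation}
The normal coordinates $x=r\cos\theta$, $y=r\sin\theta$ are smooth also at
$a$.

\begin{lemma}\label{lem:polynomial}
Assume that $\nabla\kappa(a)\neq0$, and let $\theta=0$ be the direction of
this vector. Set $\alpha=\kappa(a)/6$, $\beta=|\nabla\kappa(a)|/12>0$ and
\[
\varphi=8x+4\alpha r^2x+3\beta r^4 .
\]
Then
\begin{align}
\Delta\varphi&=8\beta\,(x^2+7y^2)+\Oh(r^3),\label{subharmonic}\\
\int_0^{2\pi}\varphi\,\rho\,d\theta&=-2\pi\beta r^5+\Oh(r^6).\label{negative}
\end{align}
\end{lemma}

\begin{proof}
We have $\kappa=6\alpha+12\beta r\cos\theta+\Oh(r^2)$ and
$\rho=r+\Oh(r^3)$. Inserting these in $\rho_{rr}=-\kappa\rho$ and
integrating twice gives
\begin{equation}\label{rho}
\rho=r-\alpha r^3-\beta r^4\cos\theta+\Oh(r^5).
\end{equation}
The coefficients in (\ref{laplacian}) are therefore
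\begin{gather*}
\frac{\rho_r}{\rho}=\frac1r-2\alpha r-3\beta rx+\Oh(r^3),\\
\frac1{\rho^2}=\frac1{r^2}+2\alpha+2\beta x+\Oh(r^2),\qquad
\frac{\rho_\theta}{\rho^3}=\beta y+\Oh(r^2).
\end{gather*}
Since $x_r=x/r$, $x_\theta=-y$ and $x_{\theta\theta}=-x$, it follows that
\begin{align*}
\Delta x&=-4\alpha x-5\beta x^2+\beta y^2+\Oh(r^3),\\
\Delta(r^2x)&=8x+\Oh(r^3),\\
\Delta(r^4)&=16(x^2+y^2)+\Oh(r^4).
\end{align*}
(In the last two lines only the Euclidean part of $\Delta$ contributes.)
Adding these with the weights $8$, $4\alpha$, $3\beta$ gives
(\ref{subharmonic}).

Next, by (\ref{rho}),
\[
\varphi\rho=(8r+4\alpha r^3)(r-\alpha r^3)\cos\theta
+\beta r^5\,(3-8\cos^2\theta)+\Oh(r^6).
\]
The first term has integral zero over $0\leq\theta\leq2\pi$, and the second
has integral $\beta r^5(6\pi-8\pi)$. This is (\ref{negative}).
\end{proof}

\begin{remark}
The polynomial is found by correcting $8x$. The cubic term removes the
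linear part of the Laplacian. A further term $c\beta r^4$ makes the
quadratic part positive definite if $c>5/2$, and leaves the integral
negative if $c<4$. We took $c=3$.
\remarkend
\end{remark}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(ii)\Rightarrow(iii)$ is trivial.

$(iii)\Rightarrow(i)$. Suppose that $\nabla\kappa(a)\ne0$ at some point $a$,
and take $\varphi$ from Lemma~\ref{lem:polynomial}. For every sufficiently
small $R$, (\ref{subharmonic}) and (\ref{negative}) give
\[
\Delta\varphi\geq0\ \text{ in }\Bg(a,R),\qquad
\int_{\Bg(a,R)}\varphi\,\vol<0=\varphi(a).
\]
Thus (\ref{quadrature}) fails for every $t$. By
Lemma~\ref{lem:potential}$(a)$ no small $\Bg(a,R)$ is a harmonic ball with
centre $a$, contrary to $(iii)$. Hence $\nabla\kappa=0$ everywhere, and
$\kappa$ is constant.

$(i)\Rightarrow(ii)$. When $\kappa$ is constant, (\ref{jacobi}) shows that
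$\rho$ depends only on $r$. It equals $\sin(\sqrt\kappa\,r)/\sqrt\kappa$,
$r$ or $\sinh(\sqrt{-\kappa}\,r)/\sqrt{-\kappa}$ according to the sign of
$\kappa$. So the area $V(r)=2\pi\int_0^r\rho(s)\,ds$ of $\Bg(a,r)$ is the
function in (\ref{area}). Let $B=\Bg(a,R)$, $t=V(R)$, and define
\[
u=\int_r^R\frac{t-V(s)}{2\pi\rho(s)}\,ds\quad\text{in }B,\qquad
u=0\quad\text{outside }B .
\]
Then $u\geq0$ and $2\pi\rho\,u_r=V(r)-t$ for $0<r<R$. Consequently
$\Delta u=(\rho u_r)_r/\rho=1$ in $B\setminus\{a\}$, and both $u$ and $u_r$
vanish on $\partial B$. As $r\to0$, $u$ grows logarithmically and the flux
$2\pi\rho\,u_r$ tends to $-t$. Green's formula now gives (\ref{potential}),
so $B=\Bh(a,t)$ by Lemma~\ref{lem:potential}$(b)$. Finally, $V$ increases
continuously from $0$, so every small $t>0$ is obtained in this way.
\end{proof}

\begin{remark}
One may ask for the mean-value identity
$\int_B h\,\vol=\vol(B)\,h(a)$ for integrable harmonic functions $h$ only.
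For a single set $B$ this is in general weaker than (\ref{quadrature}), see
\cite{Armstrong-Blank}. If it holds for all small geodesic balls centred at
$a$, however, the same polynomial shows that $\nabla\kappa(a)=0$. A
hypothesis about harmonic functions can only be used by producing one. So
suppose that $\nabla\kappa(a)\neq0$, fix a small $R$, and let $h$ solve the
Dirichlet problem in $\Bg(a,R)$ with boundary values $\varphi$. Then
$h(a)\geq\varphi(a)=0$ by the maximum principle. Differentiating the
mean-value identity gives
$\int_0^{2\pi}h\rho\,d\theta=h(a)\int_0^{2\pi}\rho\,d\theta\geq0$ for
$r<R$. Letting $r\to R$ contradicts (\ref{negative}).
\remarkend
\end{remark}

\end{document}
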